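# Approximation and Hardness for Metric Dimension in Graphs of Bounded Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the metric dimension problem, we seek a smallest set of landmarks in a graph such that every vertex is identified by its distances to the landmarks. The problem is NP-complete even for treewidth two, and to our knowledge only logarithmic approximation ratios were known for bounded treewidth. We show that the best achievable ratio is linear in the treewidth $w$. Rounding a linear program gives a $2(w+1)$-approximation, and for every fixed $w\ge 400$ it is NP-hard to achieve ratio $w/300$, even for pathwidth $w$.

We then bound the maximum degree as well, and obtain a PTAS. We also show that the exact problem is W[1]-hard when parameterized by solution size, pathwidth and maximum degree together. This proves a conjecture of Bonnet and Purohit.

## 1 Introduction

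Let $G=(V,E)$ be a connected graph with $n\geq 2$ vertices and shortest-path distance $d$. A vertex $z$ *resolves* two vertices $u,v$ if $d(z,u)\ne d(z,v)$. We write $\mathrm{Res}(u,v)$ for the set of all such $z$. A set of vertices, called *landmarks*, is *resolving* if every pair of distinct vertices is resolved by one of them. The smallest size of a resolving set is the *metric dimension* $\mathrm{md}(G)$ [17, 25].

A typical application is navigation in a network. A robot measures its distances to a few beacons and must deduce where it is [19].

> **Problem:** Min-Metric-Dim
> **Input:** A connected graph $G$.
> **Output:** A resolving set of $G$ of minimum size.

This is a hitting set problem with one constraint per pair. Writing $x(U)=\sum_{z\in U}x_z$, its LP relaxation is
$$\min x(V)\quad\text{subject to}\quad x(\mathrm{Res}(u,v))\ge 1\ \text{ for all } u\ne v,\qquad x\ge 0. \tag{1}$$
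We denote its optimum by $\mathrm{md}^*(G)$.

The problem has an $O(\log n)$-approximation [19], which is best possible even for maximum degree three unless P = NP [18]. It is polynomial on trees [17, 25] and on outerplanar graphs [10]. It is NP-hard for pathwidth 24 [23], for planar graphs of treewidth three [6], and for treewidth two [3]. Thus bounded treewidth does not allow exact polynomial algorithms. We are not aware of any earlier result that decides whether it allows a constant approximation ratio.

**Further related work.** The problem is fixed-parameter tractable for tree-length plus maximum degree, and hence for tree-length plus solution size [2]. Bonnet and Purohit [5] proved W[1]-hardness for the parameter pathwidth. The number of landmarks in their instances grows with the input. They conjectured that the problem remains W[1]-hard for treewidth plus solution size. We know of no earlier proof of this conjecture.

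Our approach comes from the work of Dey, Foucaud, Nandy and Sen [9] on geometric discriminating codes. There, the region that discriminates a pair of points consists of two simple pieces, so a fractional solution gives one of the pieces weight at least $1/2$. This halving step was used earlier for rectangle stabbing [14]. The 1D hardness proof in [9] uses gadgets that discriminate everything except some *critical* pairs, and these pairs encode the instance.

**Our results.** The set $\mathrm{Res}(u,v)$ can spread over the whole graph, so halving does not apply to it directly. We show that once a separator is in the solution, every remaining constraint lives on at most two components. This leads to both of our algorithms. Both of our reductions use critical pairs. Table 1 summarizes the results.

| Graph class | Hardness | Algorithm |
|---|---|---|
| Treewidth $w$ | NP-hard within $w/300$, for $w\ge400$ (Thm. 8) | $2(w+1)$-approximation (Thm. 11) |
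| Treewidth $w$, maximum degree $\Delta$ | W[1]-hard for $w+\Delta+\mathrm{md}(G)$ (Thm. 17) | PTAS (Thm. 18) |

*Table 1. Our results on Min-Metric-Dim. Both lower bounds also hold for pathwidth.*

The algorithms take a tree decomposition of width $w$ as input. For fixed $w$, one can be computed in linear time [4].

**Structure of the paper.** Section 2 treats bounded treewidth. Section 3 adds a bound on the degree. Section 4 lists open questions.

## 2 The Min-Metric-Dim problem for bounded treewidth

### 2.1 Hardness of approximation

We go through an auxiliary problem. Fix an integer $q$. There are $N$ *blocks*, each a copy of $[q]=\{1,\dots,q\}$, where $q$ divides $N$. A *port* is a pair $(i,T)$ with $i\in[N]$ and $\emptyset\ne T\subseteq[q]$.

> **Problem:** Paired-Hit$(q)$
> **Input:** Constraints numbered $1,\dots,m$. Each consists of two ports $(i,T)$, $(i',T')$ with $i\ne i'$ and $|T|,|T'|\ge2$.
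> **Output:** Sets $A_1,\dots,A_N\subseteq[q]$ of minimum total size $\tau$ such that, for every constraint, $A_i\cap T\ne\emptyset$ or $A_{i'}\cap T'\neq\emptyset$.

#### 2.1.1 Hardness of Paired-Hit

We use two published theorems. A *2-to-1 game* is a bipartite multigraph in which every edge $e$ carries a map $\pi_e:[2L]\to[L]$ whose fibres all have size two. A labelling gives each left vertex a label in $[2L]$ and each right vertex a label in $[L]$. It satisfies $e$ if $\pi_e$ maps the left label to the right label. The *value* of the game is the largest fraction of edges that a labelling satisfies.

**Theorem 1** ([1, 11, 20, 21]). *For every $\varepsilon>0$ there is $L$ such that it is NP-hard to distinguish 2-to-1 games of value at least $1-\varepsilon$ from those of value at most $\varepsilon$.*

We may assume that all left degrees are equal. This standard normalization only duplicates vertices and edges [22, Section 3].

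Let $\Omega$ be a finite set with the uniform measure. Let $\varphi=\sum_S\varphi_S$ be the orthogonal (Efron–Stein) decomposition of a function $\varphi:\Omega^L\to[0,1]$. Put
$$\mathrm{Inf}_\ell^{\le h}(\varphi)=\sum_{S\ni \ell,\ |S|\le h}\|\varphi_S\|_2^2 .$$
These influences sum to at most $h$ over all coordinates $\ell$.

**Theorem 2** ([12]). *Let $\mathsf M$ be a symmetric stochastic matrix on $\Omega$ whose eigenvalues, apart from one eigenvalue $1$, have absolute value less than $1$. For every $\eta>0$ there are $\delta>0$ and $h$ such that the following holds for all $L$. If $\varphi,\psi:\Omega^L\to[0,1]$ have means at least $\eta$ and $\langle\varphi,\mathsf M^{\otimes L}\psi\rangle=0$, then some $\ell$ satisfies $\mathrm{Inf}^{\le h}_\ell(\varphi)\ge\delta$ and $\mathrm{Inf}^{\le h}_\ell(\psi)\ge\delta$.*

The next proof combines a long-code test in the style of [12] with the grouping of edges used by Khot and Regev [22].

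**Lemma 3.** *Let $q>16$ be divisible by $4$. It is NP-hard to distinguish instances of Paired-Hit$(q)$ with $\tau\le2N$ from those with $\tau\ge qN/8$.*

*Proof.* Let $B_0=[q/4]$ and $\Omega=[q]^2$. Let $I\subseteq\Omega$ consist of the pairs with an entry in $B_0$, and put $J=|\Omega\setminus I|$, so that $|I|=7J/9$. Define $\mathsf M(a,b)$ to be $0$ if both $a,b$ are in $I$, to be $1/J$ if exactly one is, and to be $2/(9J)$ otherwise. This matrix is symmetric and stochastic, and its nonzero eigenvalues are $1$ and $-7/9$.

Take $\delta,h$ from Theorem 2 with $\eta=2^{-q-2}$. Set
$$t=\lceil4h/\delta\rceil,\qquad r=t+1,\qquad \varepsilon=1/(4qr^4t^2),$$
and take a game from Theorem 1 for this $\varepsilon$.

A *star* is a left vertex together with a sequence of $r$ edges at that vertex, with repetitions allowed. Create a block $(s,f)$ for every star $s$ and every map $f:[2L]\to[q]$.

Consider blocks $(s,f),(s',f')$ with $s\ne s'$, edges $e$ of $s$ and $e'$ of $s'$ with the same right endpoint, and sets $B,B'\subseteq[q]$ of size $q/4$. Whenever
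$$\pi_e(f^{-1}(B))\cap\pi_{e'}(f'^{-1}(B'))=\emptyset, \tag{2}$$
add the constraint with ports $((s,f),[q]\setminus B)$ and $((s',f'),[q]\setminus B')$. It forbids that both $A_{s,f}\subseteq B$ and $A_{s',f'}\subseteq B'$. The instance has polynomial size, and $q$ divides its number $N$ of blocks.

Suppose first that a labelling satisfies a $1-\varepsilon$ fraction of the edges. If it satisfies all edges of $s$, let $A_{s,f}=\{f(\ell)\}$, where $\ell$ is the label of the left vertex of $s$. Otherwise let $A_{s,f}=[q]$. The total size is at most $N+r\varepsilon qN\le 2N$. If a constraint were violated, both $e$ and $e'$ would be satisfied, and the label of their right endpoint would lie in the intersection (2). Thus $\tau\le2N$.

Now suppose that the value is at most $\varepsilon$ and that a solution has size less than $qN/8$. More than half of the blocks have $|A_{s,f}|\le q/4$. Call a star *good* if at least a quarter of its blocks do. More than a third of the stars are good.

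For a good star $s$, there is a set $B_s$ of size $q/4$ that contains $A_{s,f}$ for at least an $\eta$ fraction of the maps $f$. Choose a permutation $\sigma_s$ of $[q]$ that maps $B_0$ onto $B_s$. Let $\varphi_s(f)=1$ if $A_{s,\sigma_s\circ f}\subseteq B_s$, and $\varphi_s(f)=0$ otherwise. The list
$$\Lambda_s=\{\ell\in[2L]:\mathrm{Inf}_\ell^{\le2h}(\varphi_s)\ge\delta/2\}$$
has at most $t$ labels. If it is empty, add an arbitrary label to it.

Let $s\ne s'$ be good stars with edges $e,e'$ that share their right endpoint. View $\varphi_s$ and $\varphi_{s'}$ as functions on $\Omega^L$, by grouping coordinates along the fibres of $\pi_e$ and $\pi_{e'}$ respectively. If $\varphi_s(f)=\varphi_{s'}(f')=1$, then the corresponding instance of (2) fails, since no constraint is violated. So in some grouped coordinate both $f$ and $f'$ lie in $I$. Hence $\langle\varphi_s,\mathsf M^{\otimes L}\varphi_{s'}\rangle=0$, and Theorem 2 gives a grouped coordinate that is influential for both functions. Its degree-$h$ influence is at most the sum of the degree-$2h$ influences of its two members. Therefore
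$$\pi_e(\Lambda_s)\cap\pi_{e'}(\Lambda_{s'})\ne\emptyset. \tag{3}$$

For each right vertex $\zeta$ met by a good star, fix one such star $s$. Let $\Lambda(\zeta)$ be the union of the sets $\pi_e(\Lambda_s)$ over the edges $e$ of $s$ at $\zeta$. For other right vertices let $\Lambda(\zeta)=\emptyset$. Then $|\Lambda(\zeta)|\le rt$. Say that a label $\ell$ *fits* an edge $e$ with right endpoint $\zeta$ if $\pi_e(\ell)\in\Lambda(\zeta)$. By (3) and the definition of $\Lambda(\zeta)$, every edge of a good star $s$ is fitted by a label of $\Lambda_s$. Since $r>t$, some label fits two of the $r$ entries of $s$.

Let $p(\xi,\ell)$ be the fraction of the edges at a left vertex $\xi$ that $\ell$ fits. Fibres have size two, so $\sum_\ell p(\xi,\ell)\le2rt$. Label each $\xi$ by a maximizer of $p(\xi,\cdot)$, and label each $\zeta$ at random from $\Lambda(\zeta)$, or arbitrarily if this list is empty. The bound on the value gives $\mathbb E_\xi\max_\ell p(\xi,\ell)\le rt\varepsilon$. Thus the fraction of good stars is at most
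$$\binom r2\,\mathbb E_\xi\sum_\ell p(\xi,\ell)^2\le r^4t^2\varepsilon<\frac13,$$
a contradiction. ∎

#### 2.1.2 From Paired-Hit to Min-Metric-Dim

Given an instance of Paired-Hit$(q)$, we build a graph $G$. The difficulty is that every vertex of $G$ may be used as a landmark, so no auxiliary vertex may be more useful than one element of a block. We start with two adjacent *hubs* $g_1,g_2$.

**Definition 4.** The *ladder* of a port $y$ has two paths
$$z(y,j,0),\ z(y,j,1),\ \dots,\ z(y,j,m+1),\qquad j\in\{1,2\}.$$
For each constraint $c$ containing $y$, it also has a vertex $u(c,y)$ adjacent to $z(y,1,c+1)$ and $z(y,2,c+1)$.

The graph contains the ladders of all ports, connected as follows.

- Each vertex $z(y,j,1)$ is adjacent to $g_j$.
- If $a\in T$ and $|T|\ge2$, then $z((i,\{a\}),1,1)$ is adjacent to $z((i,T),1,1)$.
- The blocks are split into *groups* of $q$ blocks. If $i$ is the $p$-th block of its group, the port $y=(i,T)$ has the *code* $K(y)=T\cup\{q+p\}$. The group and the code determine the port.
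- For each group $\gamma$, each $j\in\{1,2\}$ and each $b\in[2q]$, there is a *code vertex* $\kappa(\gamma,j,b)$. It is adjacent to the opposite hub $g_{3-j}$, and to $z(y,j,0)$ for every port $y$ of $\gamma$ with $b\in K(y)$.

There are $4N$ code vertices. Identification by binary codes is a familiar device for this problem; see for example [16]. The *critical pair* of a constraint $c$ with ports $y,y'$ is $\{u(c,y),u(c,y')\}$.

**Observation 5.** *Let $v$ lie outside the ladder of $y$, and put $d_j=d(v,z(y,j,1))$. Then*
$$d(v,u(c,y))=\min(d_1,d_2)+c+1,$$
*and for $\ell\ge1$,*
$$\min(d_j+\ell-1,\ d_{3-j}+\ell+1)\ \le\ d(v,z(y,j,\ell))\ \le\ d_j+\ell-1.$$

*Proof.* Consider the last visit of a path to $z(y,1,1)$ or $z(y,2,1)$. After it, the path stays in the ladder, where changing sides takes two extra steps. ∎

Let $\rho(v)$ be the distance from $v$ to $\{g_1,g_2\}$. For a port $y=(i,T)$ with $|T|\ge2$, call $v$ *close to $y$* if it lies in the ladder of $y$ or in the ladder of some $(i,\{a\})$ with $a\in T$.

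**Lemma 6.** *If $y$ is a port of constraint $c$ and $v$ is not close to $y$, then $d(v,u(c,y))=\rho(v)+c+2$.*

*Proof.* By Observation 5, we must show that $\min(d_1,d_2)=\rho(v)+1$. The route through a hub gives the upper bound.

Suppose that a path $Q$ from $v$ to $z(y,j,1)$ has length at most $\rho(v)$. The vertex $p$ steps before the end of $Q$ then has $\rho\ge p$. On the other hand, a path can enter a ladder only from a vertex with $\rho\le1$. So $Q$ enters the ladder of $y$ from its second-last vertex, and this vertex is not a hub. It must be $z((i,\{a\}),1,1)$ for some $a\in T$. But $Q$ also starts outside the ladder of $(i,\{a\})$. It enters that ladder from a vertex at least two steps before its end, which has $\rho\geq2$. This is a contradiction. ∎

**Lemma 7.** *The graph $G$ has pathwidth at most $5q+5$, and $\tau\le\mathrm{md}(G)\le\tau+4N+2$.*

*Proof.* Process the groups one by one, keeping the hubs and the $4q$ code vertices of the current group in all bags. Within a group, process the blocks one by one, also keeping the $q$ vertices $z((i,\{a\}),1,1)$ of the current block. Each ladder of that block can be swept with four further vertices per bag. This gives the width.

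Take a resolving set. For each landmark in the ladder of a port $(i,T)$, put an arbitrary element of $T$ into $A_i$. By Lemma 6, a landmark that resolves a critical pair is close to one of its two ports. The element chosen for that landmark satisfies the constraint. Thus $\tau\le\mathrm{md}(G)$.

Conversely, take an optimal solution $(A_i)$. Use as landmarks the hubs, the code vertices, and the vertices $z((i,\{a\}),1,1)$ with $a\in A_i$. The ladder vertices have the following distances to the hubs:

- $z(y,j,0)$ is at distance $2$ from both;
- $z(y,j,\ell)$ with $\ell\ge1$ is at distance $\ell$ from $g_j$ and $\ell+1$ from $g_{3-j}$;
- $u(c,y)$ is at distance $c+2\ge3$ from both.

Vertices of the first kind have pairwise different sets of adjacent code vertices.

For the second kind, the hubs determine $j$ and $\ell$. A code vertex is at distance at least $2$ from both $z(y,1,1)$ and $z(y,2,1)$. By Observation 5, $\kappa(\gamma,j,b)$ is at distance $\ell+1$ from $z(y,j,\ell)$ exactly when it is at distance $2$ from $z(y,j,1)$. This happens exactly when $y$ belongs to $\gamma$ and $b\in K(y)$. So $y$ is determined too.

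For the third kind, the hubs determine $c$, and only the critical pairs remain. Let $c$ have ports $y=(i,T)$ and $y'$, with $a\in A_i\cap T$. The landmark $z((i,\{a\}),1,1)$ is at distance at most $c+2$ from $u(c,y)$. By Lemma 6, it is at distance $c+3$ from $u(c,y')$. ∎

**Theorem 8.** *For every fixed $w\ge400$, it is NP-hard to approximate Min-Metric-Dim within a factor $w/300$ on graphs of pathwidth at most $w$.*

*Proof.* Let $q=4\lfloor(w-5)/20\rfloor$, so that $5q+5\le w$. By Lemmas 3 and 7, it is NP-hard to distinguish $\mathrm{md}(G)\le6N+2\le7N$ from $\mathrm{md}(G)\ge qN/8$. The ratio is at least $q/56\ge(w-24)/280>w/300$. ∎

### 2.2 A $2(w+1)$-approximation algorithm

The first lemma splits each remaining constraint into two pieces.

**Lemma 9.** *Let $S\subseteq V$, and let $u\ne v$ be resolved by no vertex of $S$. Then $u,v\notin S$, and $\mathrm{Res}(u,v)$ is contained in the union of the components of $G-S$ that contain $u$ and $v$.*

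*Proof.* Each of $u,v$ resolves the pair, so neither is in $S$. Let $z$ lie outside both components. A shortest path from $z$ to $u$ contains some $s\in S$, and
$$d(z,u)=d(z,s)+d(s,u)=d(z,s)+d(s,v)\ge d(z,v).$$
The reverse inequality is symmetric. ∎

The second lemma is the usual cutting argument for tree decompositions; compare [24].

**Lemma 10.** *Let a graph be given with a tree decomposition of width $w$, nonnegative vertex weights $x$, and a number $\theta>0$. In polynomial time one can find a set $S$ with $|S|\le(w+1)x(V)/\theta$ whose removal leaves only components of weight less than $\theta$.*

*Proof.* If $x(V)<\theta$, take $S=\emptyset$. Otherwise root the decomposition, and let $V_t$ be the union of the bags in the subtree of a node $t$. Choose a lowest node $t$ with $x(V_t)\ge\theta$, and put its bag into $S$. After this bag is removed, every component meeting $V_t$ lies in $V_{t'}$ for a child $t'$ of $t$, so it has weight less than $\theta$. Delete $V_t$ and repeat. Each round uses at most $w+1$ vertices and deletes weight at least $\theta$. ∎

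**Theorem 11.** *Given a tree decomposition of width $w$, one can compute in polynomial time a resolving set of size at most $2(w+1)\,\mathrm{md}^*(G)\le2(w+1)\,\mathrm{md}(G)$.*

*Proof.* Solve (1), and apply Lemma 10 to the optimal solution with $\theta=1/2$. Suppose that the resulting set $S$ fails to resolve a pair $u,v$. By Lemma 9, a set of weight at least $1$ is covered by at most two components of $G-S$. One of them has weight at least $1/2$, which is impossible. ∎

## 3 The Min-Metric-Dim problem for bounded treewidth and degree

### 3.1 W[1]-hardness

We reduce from the following problem.

> **Problem:** Multicolored Independent Set
> **Input:** Variables $1,\dots,k$ with values in $[\nu]$, and forbidden combinations numbered $1,\dots,m$. Each has the form $(i,a;j,b)$ with $i\ne j$.
> **Output:** An assignment, if one exists, that never gives value $a$ to $i$ and value $b$ to $j$ for a forbidden combination $(i,a;j,b)$.

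It is W[1]-hard for the parameter $k$. Under the Exponential Time Hypothesis (ETH), it cannot be solved in time $f(k)(\nu+m)^{o(k)}$ for any computable $f$ [8, Chapters 13 and 14].

As in [5], we test the position of a landmark with two routes of tuned lengths. The new point is that $O(k)$ forced landmarks suffice for all the tests together.

Set $D=\nu+1$, $t_c=2D+c$ for $0\le c\le m$, and $M=2t_m$. Join two vertices $g,g'$ by $2k+1$ internally disjoint paths of length $M$. These *rails* are named $A_1,B_1,\dots,A_k,B_k,C$. Let $R(t)$ be the vertex $t$ steps from $g$ along rail $R$. The $2k+3$ *anchors* are $g$, $g'$ and the vertices $R(1)$. For each anchor, add two new *twins* that form a triangle with it.

**Definition 12.** The *selector* of variable $i$ consists of two new paths of length $D$ between $A_i(t_0)$ and $B_i(t_0)$. An inner vertex that is $v$ steps from $A_i(t_0)$ along its path has *value* $v\in[\nu]$.

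**Definition 13.** The *tester* of the $c$-th combination $(i,a;j,b)$ is a tree. It has a *middle path* of length $4D$, with ends $\alpha,\beta$ and midpoint $o$, and five *legs*:

- paths of length $M$ from $\alpha$ to $A_i(t_c)$ and to $A_j(t_c)$;
- a path of length $M$ from $o$ to $C(t_c)$;
- a path of length $M+2a-D$ from $\beta$ to $B_i(t_c)$;
- a path of length $M+2b-D$ from $\beta$ to $B_j(t_c)$.

Let $\alpha_s$ and $\beta_s$ be the vertices $s$ steps from $o$ towards $\alpha$ and $\beta$. The *critical pair* of the tester is $\{\alpha_1,\beta_1\}$.

Let $G$ be the resulting graph. The rail vertices of a selector or tester are its *feet*. Every leg has length between $M-D+2$ and $M+D-2$.

**Lemma 14.** *Two distinct non-twin vertices that no anchor resolves are of one of the following types:*

1. *two vertices of the same value in one selector;*
2. *the vertices $\alpha_s,\beta_s$ of a tester;*
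3. *a vertex on a leg at $\beta$ and a vertex of the middle path, both at the same distance $s<D$ from $\beta$.*

*Proof.* The anchors $g,g'$ identify themselves, so we exclude them. Give $R(t)$ position $t$, and give the inner vertices of a gadget the position of its feet. Only rail edges change the position.

For an inner vertex $p$ of a gadget, let $h(p)$ be its distance within the gadget to a closest foot. Let $\Phi(p)$ be the set of rails of its closest feet. For $p$ on a rail $R$, put $h(p)=0$ and $\Phi(p)=\{R\}$. If $p$ has position $t$, then
$$d(g,p)=t+h(p),\qquad d(g',p)=M-t+h(p).$$
The shortest paths from $g$ to $p$ follow a single rail of $\Phi(p)$ up to position $t$. Hence $R\in\Phi(p)$ if and only if $d(R(1),p)=d(g,p)-1$. The anchors therefore determine $t$, $h(p)$ and $\Phi(p)$.

It follows that an unresolved pair lies inside one gadget. In a selector, it has type 1.

In a tester, the two vertices have a common closest foot $\phi$, at the same distance. The tree paths from $\phi$ to them diverge at $o$, $\alpha$ or $\beta$, and $\phi$ is a closest foot of every vertex on these paths. The only closest foot of $o$ is on $C$. Those of $\alpha$ are on $A_i$ and $A_j$, and those of $\beta$ are on $B_i$ or $B_j$.

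Divergence at $o$ thus gives type 2. Divergence at $\alpha$ is impossible, because the first vertex on the other leg is closer to its own foot. For divergence at $\beta$, say $\phi=B_i(t_c)$. One vertex lies on the leg to $B_j$, at some distance $s$ from $\beta$. Since $\phi$ is one of its closest feet, $s\le b-a<D$. This is type 3. ∎

**Lemma 15.** *Let $z$ have value $v$ in the selector of variable $i$, and let $c\geq1$. Then*
$$d(z,A_i(t_c))=v+c,\qquad d(z,B_i(t_c))=D-v+c.$$
*For every other rail $R$, we have $d(z,R(t_c))=\min(v,D-v)+4D+c$. Also, $d(A_i(t_0),B_i(t_0))=D$.*

*Proof.* Crossing a tester between two feet takes at least $2(M-D)\ge M$ steps, while the route between these feet through $g$ takes at most $2t_m=M$. So we may ignore the testers.

One can then leave the rails $A_i,B_i$ and their selector only through $g$ or $g'$. Changing rails through $g$, from position $t_0$ to position $t_c$, costs $t_0+t_c=4D+c$. Going through $g'$ is no shorter, since $M\ge t_0+t_c$. The same holds with $c=0$. Between $A_i$ and $B_i$, the selector, of length $D$, is shorter than these routes. The formulas follow. ∎

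**Lemma 16.** *Consider the tester of the $c$-th combination $(i,a;j,b)$.*

*(a) Its critical pair is resolved by no twin, and by no inner vertex of a selector other than those of $i$ and $j$.*

*(b) For $1\le s\le2D$, a vertex of value $v$ in selector $i$ resolves $\alpha_s,\beta_s$ if and only if $v\ne a$. The same holds for $j$ and $b$.*

*(c) A pair of type 3 that uses the leg to $B_j$ is resolved by every inner vertex of selector $j$. The same holds for $i$.*

*Proof.* The distance from an outside vertex to a tester vertex is the minimum, over the five feet, of the distance to the foot plus the tree distance from that foot.

(a) Both $\alpha_1$ and $\beta_1$ are at tree distance $M+1$ from $C(t_c)$, and at least $M+D+1\ge M+3$ from the other feet. An anchor or twin is at most $2$ farther from $C(t_c)$ than from any other foot. By Lemma 15, a vertex of another selector is equally far from all five feet. In both cases the route through $C(t_c)$ is optimal for both targets, so the two distances are equal.

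For (b) and (c), subtract $c+M$ from all route lengths. By Lemma 15, a route from a selector vertex to the middle path has length greater than $3D$ if its foot is not on one of the two rails of that selector.

(b) Put $P=v+2D$ and $Q=2a-v+2D$. The routes through $A_i(t_c)$ and $B_i(t_c)$ reach $\alpha_s$ with lengths $P-s$ and $Q+s$. They reach $\beta_s$ with lengths $P+s$ and $Q-s$. Since $\min(P,Q)<3D$, the smaller of the two distances is $\min(P,Q)-s$. Both vertices attain it exactly when $P=Q$, that is, when $v=a$.

(c) Let the selector vertex have value $v$. Through $B_j(t_c)$, it reaches the leg vertex with length $2b-v-s<2D$. It reaches the middle-path vertex with length $2b-v+s$ through $B_j(t_c)$, and with length $v+4D-s>3D$ through $A_j(t_c)$. All other routes are also longer than $3D$. So the two distances differ. ∎

**Theorem 17.** *Deciding whether $\mathrm{md}(G)\le K$ is W[1]-hard for the parameter $\lambda=K+\mathrm{pw}(G)+\Delta(G)$, where $\mathrm{pw}$ is the pathwidth and $\Delta$ is the maximum degree. Under ETH, it cannot be done in time $f(\lambda)\,n^{o(\lambda)}$ for any computable $f$.*

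*Proof.* The graph above has polynomial size and maximum degree $O(k)$. Sweep the rails by position, keeping one vertex per rail in the bag, and process each gadget when its feet are reached. Each gadget is a subdivision of a graph of constant size, so this gives pathwidth $2k+O(1)$. It remains to show that a valid assignment exists if and only if $\mathrm{md}(G)\le3k+3$.

Two twins of one anchor are resolved only by themselves. The two vertices of value $1$ in a selector are resolved only by inner vertices of that selector. So a resolving set of size at most $3k+3$ consists of one twin per anchor and one inner vertex per selector. It resolves every critical pair. By Lemma 16(a) and (b), the values of its selector vertices form a valid assignment.

Conversely, given a valid assignment, choose one twin per anchor and one vertex of the assigned value per selector. A chosen twin has only two neighbours, its anchor and the other twin, and every other landmark resolves these two. Thus all twins are identified. On the remaining vertices, a chosen twin resolves the same pairs as its anchor. We are left with the pairs of Lemma 14.

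Types 2 and 3 are resolved by Lemma 16(b) and (c). For type 1, let the pair have value $v'$ and let the landmark of that selector have value $v$. The vertex on the landmark's own path is at distance at most $|v-v'|$ from it. A route to the other vertex passes through a foot. By Lemma 15, its length is at least $\min(v+v',\,2D-v-v',\,D)>|v-v'|$. ∎

### 3.2 A PTAS

When the degree is bounded, we can afford the neighbours of the separator too. This removes all constraints that involve two components.

**Theorem 18.** *Given a graph of maximum degree $\Delta$, a tree decomposition of width $w$, and $0<\varepsilon\le1$, one can compute a resolving set of size at most $(1+\varepsilon)\,\mathrm{md}(G)$ in time $n^{O(\Delta w^2/\varepsilon)}$.*

*Proof.* Let $x$ be optimal for (1). Apply Lemma 10 with $\theta=(\Delta+1)(w+1)/\varepsilon$ to obtain $S$. The closed neighbourhood $N[S]$ has at most $\varepsilon\,\mathrm{md}(G)$ vertices.

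Let $u,v$ be unresolved by $S$ and lie in different components of $G-S$. A shortest $u$–$v$ path contains a vertex of $S$, which must be its midpoint. A neighbour of the midpoint on this path resolves $u,v$. Hence $N[S]$ resolves all such pairs.

For a component $X$ of $G-S$, let $\tau_X$ be the least number of vertices needed to resolve the pairs in $X$ that $S$ leaves unresolved. By Lemma 9, only vertices of $X$ resolve these pairs. Therefore $\sum_X\tau_X\le\mathrm{md}(G)$.

Apply Lemma 10 to $G[X]$ with threshold $1/2$. This gives a set $S_X$ of fewer than $2(w+1)\theta$ vertices. As in Theorem 11, the set $S\cup S_X$ resolves all pairs in $X$. Thus $\tau_X<2(w+1)\theta$, and exhaustive search finds an optimal set for $X$ within the stated time. We output these sets together with $N[S]$. ∎

The running time cannot be improved to $f(w,\Delta,\varepsilon)\,n^{O(1)}$ for a computable $f$ unless FPT = W[1]. Indeed, taking $\varepsilon=1/(3k+4)$ would then decide the instances of Theorem 17.

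## 4 Conclusion

Unless P = NP, the best polynomial-time approximation ratio for Min-Metric-Dim on graphs of treewidth $w$ is $\Theta(w)$. A bound on the degree gives a PTAS, while the exact problem stays W[1]-hard even when the solution size is a parameter too.

We have not determined the leading constant, and Theorem 8 says nothing about small widths. For treewidth two, Theorem 11 gives ratio $6$, and we do not know whether a PTAS exists. The pathwidth in Theorem 17 grows with the solution size. It would be interesting to prove the same hardness for constant pathwidth.
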